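\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, dsfont, tikz}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\left\langle #1 \,\middle|\, #2 \right\rangle}
\newcommand{\eqdef}{:=}
\newcommand{\eps}{\varepsilon}
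\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\para}[1]{\smallskip\noindent\underline{#1.}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\W}{\mathds{W}}
\newcommand{\arcs}{\mathcal{A}}
\newcommand{\ext}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lsum}{left}
\DeclareMathOperator{\rsum}{right}

\title{Wigglyhedra of planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wiggly complex of a finite planar point set is formed by the pointed and non-crossing sets of arcs which follow a segment between two of the points and wiggle around the points met on the way. Bapat and Pilaud realized it by the wigglyhedron when all points are aligned, and conjectured that it is always polytopal. We prove this conjecture. For any set of $n \ge 3$ points whose convex hull has $h$ vertices, we construct a simple polytope of dimension $2n-3-h$ dual to the wiggly complex, with one explicit inequality on infinitesimal motions for each arc. It is the wigglyhedron (up to an affine map) for aligned points, and the polytope of pointed pseudotriangulations of Rote, Santos and Streinu for points in general position. It also inherits all symmetries of the point set. As a consequence, the type~$A$ spheres of spherical objects of Bapat, Deopurkar and Licata are polytopal.
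\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with pseudotriangulations of planar point sets with arbitrary collinearities.
We realize their flip graph as the graph of a simple polytope, by a construction which contains both the wigglyhedron and the polytope of pointed pseudotriangulations.

\bigskip
\para{Combinatorics}
Let~$P$ be a set of~$n \ge 3$ points in the plane, whose convex hull has~$h$ vertices.
A \defn{wiggly arc} follows the segment between two points of~$P$, and avoids each intermediate point of~$P$ by a small detour on one of the two sides.
A set of wiggly arcs is \defn{compatible} if no two of them cross, and if the arcs with a common endpoint always leave it within an open half-plane.
The $h$ arcs surrounding~$P$ can be added to any compatible set.
The compatible sets of the remaining arcs form the \defn{wiggly complex}~$\WC_P$, introduced by A.~Bapat and V.~Pilaud~\cite{BP}.

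This complex was known to be polytopal in two extreme situations:
\begin{itemize}
\item if no three points are aligned, it is dual to the polytope of pointed pseudotriangulations of G.~Rote, F.~Santos and I.~Streinu~\cite{RSS},
\item if all points are aligned, it is dual to the wigglyhedron, by the main theorem of~\cite{BP}.
\end{itemize}
For arbitrary~$P$, the work of A.~Bapat, A.~Deopurkar and A.~Licata~\cite{BDL} implies that~$\WC_P$ is a piecewise linear sphere.
Collinearities are also allowed in the polytope of non-crossing graphs of D.~Orden and F.~Santos~\cite{OS}, but it realizes a different complex, made of straight edges.
We prove the following statement, conjectured in~\cite[Sect.~4.2]{BP}.

\begin{theorem*}
Every planar point set~$P$ has a polytopal wiggly complex. More precisely, $\WC_P$ is isomorphic to the boundary complex of a simplicial polytope of dimension~$2n-3-h$.
\end{theorem*}

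\para{Polyhedral geometry}
We work in the space of infinitesimal motions~$\b{v} = (v_p)_{p \in P}$ of~$P$, modulo rigid motions.
To a wiggly arc~$\alpha$ from~$p$ to~$q$ along a line~$L$, we associate the affine function
\[
F_\alpha \eqdef \sigma_{pq} + \eps \sum_r s_\alpha(r) \, \theta_{L,r} - \eps^2 E(\alpha),
\]
where~$r$ ranges over the points of~$P$ between~$p$ and~$q$, and~$s_\alpha(r) = \pm 1$ is the side on which~$\alpha$ passes~$r$.
The \defn{stretch}~$\sigma_{pq}$ is the function used in~\cite{RSS}, divided by the length of the segment.
The \defn{bend}~$\theta_{L,r}$ measures how~$r$ moves across~$L$ relative to its two neighbors on~$L$.
The \defn{energy}~$E(\alpha)$ is a quadratic form in the signs~$s_\alpha(r)$.
Our main result is the following.

\begin{theorem*}
For all sufficiently small~$\eps > 0$, the inequalities~$F_\alpha \ge 0$ for all wiggly arcs~$\alpha$, with equality for the $h$ surrounding arcs, define a simple polytope~$\W_P$ whose polar has boundary complex~$\WC_P$.
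\end{theorem*}

Following the strategy of~\cite{RSS}, we show that the arcs whose inequalities are tight at a point of~$\W_P$ are compatible.
Each of the three terms of~$F_\alpha$ has its own role here.
The stretch excludes the obstructions which already exist in general position, the bend prevents an arc from leaving a point through the detour of another arc, and the energy excludes the obstructions within a single line.
To see that all compatible sets occur, we bend~$P$ into general position and pull the arcs tight.
Pulling arcs tight and comparing~$P$ with nearby configurations are central ideas of~\cite{BDL}.
We prove directly the statement that we need, so that our proof relies only on~\cite{RSS} and on textbook results.

\para{Further topics}
For~$P$ in general position, $\W_P$ is by definition the polytope of~\cite{RSS}.
At the other extreme, a closed formula for the incompatibility numbers of~\cite{BP} gives the following.

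\begin{proposition*}
If the points of~$P$ are aligned, then~$\W_P$ is affinely isomorphic to the wigglyhedron~$\W_{n-2}$.
\end{proposition*}

We also obtain simple polytopes for the compatible sets invariant under a group of isometries of~$P$, and we deduce that the type~$A$ spheres of spherical objects of~\cite{BDL} are polytopal.


\section{Wiggly complexes and pointed graphs}
\label{sec:combinatorics}

In this section, we recall the wiggly complex of a point set (Section~\ref{subsec:wigglyComplex}) and its realization in general position (Section~\ref{subsec:generalPosition}).
We then embed the cone over any wiggly complex in a vector space of the expected dimension (Section~\ref{subsec:bending}).

Throughout, $P$ is a set of~$n \ge 3$ points of~$\R^2$ and~$h$ is the number of vertices of~$\conv(P)$, so that~$h = 2$ when~$P$ is aligned.
After a rotation, we assume that the points~$p = (x_p, y_p)$ of~$P$ have distinct abscissas, and we write~$p < q$ when~$x_p < x_q$.
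We denote by~$[p,q]$ (resp.~${]p,q[}$) the set of points \emph{of~$P$} on the closed (resp.~open) segment from~$p$ to~$q$.

\subsection{The wiggly complex}
\label{subsec:wigglyComplex}

The next three definitions follow~\cite[Sect.~4.2]{BP}.
See Figure~\ref{fig:obstructions}.

\begin{definition}
A \defn{wiggly arc}~$\alpha = (p,q,A,B)$ consists of two points~$p < q$ of~$P$ and a partition~${]p,q[} = A \sqcup B$.
We draw it along the line~$L_\alpha$ through~$p$ and~$q$, above the points of~$A$ and below those of~$B$.
Its \defn{sign function}~$s_\alpha$ takes value~$1$ on~$A$, value~$-1$ on~$B$, and value~$0$ on all other points of~$P$.
The arc~$\alpha$ is \defn{external} if~$p$ and~$q$ are vertices of~$\conv(P)$, and either~$B = \varnothing$ and no point of~$P$ is above~$L_\alpha$, or~$A = \varnothing$ and no point of~$P$ is below~$L_\alpha$.
It is \defn{internal} otherwise.
We denote by~$\arcs$ the set of all wiggly arcs and by~$\ext$ the set of the~$h$ external ones.
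\end{definition}

\begin{definition}
\label{def:compatible}
Two wiggly arcs~$\alpha = (p,q,A,B)$ and~$\alpha' = (p',q',A',B')$ \defn{cross} if, possibly after exchanging them, one of the following holds:
\begin{enumerate}
\item[(X)] $L_\alpha \ne L_{\alpha'}$, and the open segments from~$p$ to~$q$ and from~$p'$ to~$q'$ meet,
\item[(T)] $L_\alpha \ne L_{\alpha'}$, and~$\alpha'$ joins a point of~$A$ to a point above~$L_\alpha$, or a point of~$B$ to a point below~$L_\alpha$,
\item[(C)] $L_\alpha = L_{\alpha'}$, and~$s_\alpha - s_{\alpha'}$ takes both a positive and a negative value on~$[p,q] \cap [p',q']$.
\end{enumerate}
A set~$D$ of wiggly arcs is \defn{pointed} if no point~$r \in P$ lies in the convex hull of the points joined to~$r$ by an arc of~$D$.
It is \defn{compatible} if it is pointed and no two of its arcs cross.
\end{definition}

\begin{definition}
The \defn{wiggly complex}~$\WC_P$ has as faces the compatible sets of internal wiggly arcs.
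A \defn{wiggly pseudotriangulation} is a maximal compatible subset of~$\arcs$.
\end{definition}

By Carath\'eodory's theorem, a set of wiggly arcs fails to be pointed if and only if it contains
\begin{itemize}
\item two \defn{opposite} arcs, meaning two arcs on the same line, one ending where the other starts,
\item or a \defn{tripod}, meaning three arcs joining the vertices of a triangle to a point of its interior.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick]
\begin{scope}
\draw[red] (0,0) -- (1.6,1); \draw[blue] (.1,1) -- (1.5,0);
\foreach \x/\y in {0/0, 1.6/1, .1/1, 1.5/0} \fill (\x,\y) circle (1.7pt);
\node at (.8,-.5) {(X)};
\end{scope}
\begin{scope}[xshift=2.7cm]
\draw[red] (0,0) to[bend left=35] (1.6,0); \draw[blue] (.8,0) -- (1,1);
\foreach \x/\y in {0/0, .8/0, 1.6/0, 1/1} \fill (\x,\y) circle (1.7pt);
\node at (.8,-.5) {(T)};
\end{scope}
\begin{scope}[xshift=5.4cm]
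\draw[red] (0,.4) to[bend left=45] (1.4,.4); \draw[blue] (.7,.4) to[bend left=45] (2.1,.4);
\foreach \x in {0, .7, 1.4, 2.1} \fill (\x,.4) circle (1.7pt);
\node at (1.05,-.5) {(C)};
\end{scope}
\begin{scope}[xshift=8.6cm]
\draw[red] (0,.4) -- (.8,.4); \draw[blue] (.8,.4) -- (1.6,.4);
\foreach \x in {0, .8, 1.6} \fill (\x,.4) circle (1.7pt);
\node at (.8,-.5) {opposite};
\end{scope}
\begin{scope}[xshift=11.3cm]
\draw[red] (0,0) -- (.8,.35); \draw[blue] (1.6,0) -- (.8,.35); \draw[orange] (.9,1) -- (.8,.35);
\foreach \x/\y in {0/0, 1.6/0, .9/1, .8/.35} \fill (\x,\y) circle (1.7pt);
\node at (.8,-.5) {tripod};
\end{scope}
\end{tikzpicture}
\caption{The five obstructions to compatibility.}
\label{fig:obstructions}
\end{figure}

\begin{remark}
Conditions (X), (T) and~(C) express that the two curves cannot be drawn with disjoint interiors.
The case where a segment ends inside a transversal segment is not spelled out in~\cite{BP}, but it has to depend on the side of the detour as in~(T).
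Indeed, for a square with its center, declaring that such arcs always cross gives a complex which is not pure, and declaring that they never cross gives the join of a $4$-cycle with two disjoint edges.
Neither is a sphere.
\end{remark}

\begin{lemma}
\label{lem:external}
If~$D$ is compatible, then so is~$D \cup \ext$.
\end{lemma}

\begin{proof}
Let~$\alpha$ be external, say with~$B = \varnothing$ and no point of~$P$ above~$L_\alpha$.
Its endpoints are vertices of~$\conv(P)$, so~$\alpha$ has no effect on pointedness and cannot be the second arc in~(T).
Since no point is above~$L_\alpha$ and~$B = \varnothing$, it cannot be the first arc in~(T), nor appear in~(X).
Finally, $s_\alpha \ge s_{\alpha'}$ for every arc~$\alpha'$ on~$L_\alpha$, which excludes~(C).
\end{proof}

\subsection{General position}
\label{subsec:generalPosition}

A \defn{motion} of~$P$ is a family~$\b{v} = (v_p)_{p \in P}$ of vectors of~$\R^2$.
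It is \defn{trivial} if~$v_p = u + t \, (-y_p, x_p)$ for some~$u \in \R^2$ and~$t \in \R$.
We denote by~$V_P$ the space of motions modulo trivial motions, which has dimension~$2n-3$.
The quantities~$\dotprod{q-p}{v_q-v_p}$ are well-defined linear forms on~$V_P$.

In general position, wiggly arcs are straight edges and compatible sets are pointed non-crossing graphs.
We will use the main result of~\cite[Sect.~3]{RSS}, with the right hand sides given there (taking both auxiliary points at the origin).

\begin{theorem}[\cite{RSS}]
\label{thm:RSS}
Let~$Q$ be a set of at least three points of~$\R^2$, no three of which are aligned.
The inequalities~$\dotprod{q-p}{v_q-v_p} \ge \det(p,q)^2$, for all edges~$pq$ on~$Q$, define a full-dimensional simple polyhedron in~$V_Q$.
Sending a non-empty face to the set of edges whose inequalities are tight on it is an inclusion reversing bijection onto the pointed non-crossing graphs on~$Q$.
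The face corresponding to the set of edges of~$\conv(Q)$ is bounded.
\end{theorem}

\subsection{Bending}
\label{subsec:bending}

For a subcomplex~$\Delta$ of~$\WC_P$, let~$C(\Delta)$ be the set of vectors~$\lambda \in \R^\arcs$ whose restriction to the internal arcs is non-negative and supported on a face of~$\Delta$.
The coordinates indexed by~$\ext$ are arbitrary real numbers.

\begin{proposition}
\label{prop:embedding}
There is a linear map~$\Gamma : \R^\arcs \to \R^{2n-3}$ which is injective on~$C(\WC_P)$.
In particular, a compatible set contains at most~$2n-3$ wiggly arcs.
\end{proposition}

To construct~$\Gamma$, we move each point~$p$ to~$\tilde p \eqdef (x_p, y_p - \tau x_p^2)$, which bends lines into concave parabolas.
For~$p < q < r$, we have
\[
\det(\tilde q - \tilde p, \tilde r - \tilde p) = \det(q-p, r-p) - \tau (x_q-x_p)(x_r-x_p)(x_r-x_q).
\]
We fix~$\tau > 0$ small enough so that the resulting set~$\tilde P$ is in general position, non-aligned triples of~$P$ keep their orientation, and subsets of~$P$ with disjoint convex hulls keep disjoint convex hulls.

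\begin{definition}
The \defn{path} of a wiggly arc~$(p,q,A,B)$ is the path which visits the points of~$\{p\} \cup A \cup \{q\}$ from left to right.
\end{definition}

\begin{lemma}
\label{lem:paths}
The union~$G$ of the paths of the arcs of a compatible set~$D$, drawn with straight edges on~$\tilde P$, is a pointed non-crossing graph.
\end{lemma}

\begin{proof}
Suppose that an edge~$ab$ of the path of~$\alpha \in D$ and an edge~$a'b'$ of the path of~$\alpha' \in D$ cross on~$\tilde P$, where~$a < b$ and~$a' < b'$.
These four points are distinct, and the closed segments~$ab$ and~$a'b'$ meet by our choice of~$\tau$.
\begin{itemize}
\item If~$L_\alpha = L_{\alpha'}$, the four bent points lie on a parabola, so that~$a' < a < b' < b$ up to exchanging the arcs.
Then~$s_\alpha(a) \ge 0 > s_{\alpha'}(a)$ and~$s_\alpha(b') < 0 \le s_{\alpha'}(b')$, which is a crossing~(C).
\item If~$L_\alpha \ne L_{\alpha'}$, let~$r$ be the common point of the two segments.
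As~(X) fails, $r$ is an endpoint of one of the arcs, say of~$\alpha'$.
Hence~$\{a',b'\} = \{r,z\}$ for some~$z$, and~$r \in {]a,b[}$, so that~$s_\alpha(r) = -1$.
As~(T) fails, $z$ is above~$L_\alpha$.
Then both~$\tilde r$ and~$\tilde z$ are above the line through~$\tilde a$ and~$\tilde b$, so that the edges do not cross.
\end{itemize}
Both cases are contradictory, so~$G$ is non-crossing.

We now check pointedness at a point~$r$.
If no arc~$\alpha \in D$ has~$s_\alpha(r) = 1$, then the edges of~$G$ at~$r$ have, before bending, the directions of the arcs of~$D$ with endpoint~$r$.
Hence~$r$ is not in the convex hull of its neighbors in~$G$, and this remains true after bending.
If~$s_\alpha(r) = 1$ for some~$\alpha \in D$, then no neighbor~$z$ of~$r$ in~$G$ is above~$L_\alpha$, since the arc providing the edge~$rz$ would cross~$\alpha$ by~(X) or~(T).
Denoting by~$m$ the slope of~$L_\alpha$, we get
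\[
y_{\tilde z} - y_{\tilde r} - (m - 2\tau x_r)(x_z - x_r) = \big( y_z - y_r - m(x_z-x_r) \big) - \tau (x_z-x_r)^2 < 0.
\]
All neighbors of~$\tilde r$ are thus strictly below a line through~$\tilde r$.
\end{proof}

The next statement is a variant of the unique decomposition of a flow into coherent routes in a framed graph~\cite{DKK}.

\begin{lemma}
\label{lem:uniqueness}
A vector~$\lambda \in \R_{\ge0}^\arcs$ with compatible support is determined by the edge weights~$w_\lambda(e)$, where~$w_\lambda(e)$ is the sum of~$\lambda_\alpha$ over the arcs~$\alpha$ whose path contains the edge~$e$.
\end{lemma}

\begin{proof}
Each edge lies on a single line, so we can treat the lines separately.
Fix a line, label its points by~$0, \dots, m$ from left to right, and identify each arc on it with its path, seen as an increasing sequence with at least two terms.
Let~$\mu(\gamma)$ be the sum of~$\lambda_\alpha$ over the arcs~$\alpha$ having the arc~$\gamma$ as a prefix.
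If~$\gamma$ ends at~$c$, then~$\lambda_\gamma = \mu(\gamma) - \sum_{t > c} \mu(\gamma t)$.
It is thus enough to prove, by induction on~$c$, that~$w_\lambda$ determines~$\mu$ on the arcs whose last edge starts at~$c$.

Consider the matrix~$M$ with a row for each increasing sequence~$\gamma$ ending at~$c$, including the one-term sequence~$(c)$, and a column for each~$t \in \{c+1, \dots, m, \infty\}$.
Its entries are~$M(\gamma,t) \eqdef \mu(\gamma t)$ for finite~$t$, and~$M(\gamma, \infty) \eqdef \lambda_\gamma$, with~$\lambda_{(c)} \eqdef 0$.
We have to show that~$M$ is determined.

Its row and column sums are determined.
Indeed, a row~$\gamma \ne (c)$ has sum~$\mu(\gamma)$, known by induction, and a column~$t \ne \infty$ has sum~$w_\lambda(ct)$.
This determines the difference between the sums of the row~$(c)$ and of the column~$\infty$.
These two sums are the total weights of the arcs starting at~$c$ and ending at~$c$, and one of them vanishes since the support of~$\lambda$ has no opposite arcs.

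Set~$N(\gamma) \eqdef \sum_{k \in \gamma} 2^k$.
We claim that~$M(\gamma,t)$ and~$M(\gamma',t')$ cannot both be positive when~${N(\gamma) > N(\gamma')}$ and~$t > t'$.
Otherwise, let~$\alpha$ and~$\alpha'$ be arcs of the support of~$\lambda$ contributing to these two entries.
As they are not opposite, we do not have both~$t = \infty$ and~$\gamma' = (c)$.
\begin{itemize}
\item The largest element~$k$ of the symmetric difference of~$\gamma$ and~$\gamma'$ belongs to~$\gamma$.
Let~$k'$ be the first element of~$\gamma'$.
If~$k' < k$, then~$s_\alpha(k) \ge 0 > s_{\alpha'}(k)$.
If~$k' > k$, then~$k'$ belongs to~$\gamma$ and is not an endpoint of~$\alpha$, so that~$s_\alpha(k') = 1 > 0 = s_{\alpha'}(k')$.
\item If~$t \ne \infty$, then~$s_\alpha(t') < 0 \le s_{\alpha'}(t')$. If~$t = \infty$, then~$s_\alpha(c) = 0 < 1 = s_{\alpha'}(c)$.
\end{itemize}
In each case, the point considered lies on the closed segments of both arcs.
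Hence~$\alpha$ and~$\alpha'$ cross by~(C), which proves the claim.

Consequently, for any~$N_0$ and~$t_0$, the matrix~$M$ vanishes on one of the blocks~${\{N \ge N_0, \, t > t_0\}}$ and~$\{N < N_0, \, t \le t_0\}$.
The sum of~$M$ over the block~$\{N \ge N_0, \, t \le t_0\}$ is therefore the minimum of the total of the rows with~$N \ge N_0$ and the total of the columns with~$t \le t_0$.
As~$N$ is injective, these block sums determine~$M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embedding}]
For an edge~$e = pq$, let~$\rho_e$ be the linear form~$\dotprod{\tilde q - \tilde p}{v_{\tilde q} - v_{\tilde p}}$ on~$V_{\tilde P}$.
Define~$\Gamma(\lambda) \eqdef \sum_e w_\lambda(e) \, \rho_e \in V_{\tilde P}^* \simeq \R^{2n-3}$.
By Theorem~\ref{thm:RSS}, the sets~$\set{\rho_e}{e \in G}$, for the pointed non-crossing graphs~$G$ on~$\tilde P$, are linearly independent and generate the distinct cones of a fan, the inner normal fan of a simple polyhedron.
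Hence, a non-negative weighting~$w$ supported on such a graph is determined by~$\sum_e w(e) \, \rho_e$.

Assume that~$\Gamma(\lambda) = \Gamma(\lambda')$ with~$\lambda, \lambda' \in C(\WC_P)$.
Adding the same large number to all their external coordinates, we may assume that both are non-negative.
Their supports are compatible by Lemma~\ref{lem:external}.
We get~$w_\lambda = w_{\lambda'}$ by Lemma~\ref{lem:paths}, and then~$\lambda = \lambda'$ by Lemma~\ref{lem:uniqueness}.
Finally, if~$D$ is compatible, then the linear map~$\Gamma$ is injective on~$\R_{\ge0}^D$, so that~$|D| \le 2n-3$.
\end{proof}


\section{Wiggly inequalities and wigglyhedron}
\label{sec:geometry}

In this section, we define the wigglyhedron of~$P$ (Section~\ref{subsec:wigglyhedron}).
We then attach a linear dependence to each obstruction of Figure~\ref{fig:obstructions} (Section~\ref{subsec:dependences}), study the limit of our inequalities (Section~\ref{subsec:limit}), and determine the faces (Section~\ref{subsec:faces}).

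\subsection{Wigglyhedron}
\label{subsec:wigglyhedron}

Our inequalities have three ingredients.

\begin{definition}
\label{def:ingredients}
The \defn{stretch} of two distinct points~$p,q \in P$ is the function
\[
\sigma_{pq}(\b{v}) = \sigma_{qp}(\b{v}) \eqdef \frac{\dotprod{q-p}{v_q-v_p} - \det(p,q)^2}{\|q-p\|}.
\]
For three consecutive points~$r^- < r < r^+$ of~$P$ on a line~$L$ with upward unit normal vector~$\nu_L$, the \defn{bend} of~$L$ at~$r$ is the function
\[
\theta_{L,r}(\b{v}) \eqdef \dotprod{\nu_L}{\frac{v_r - v_{r^-}}{\|r - r^-\|} + \frac{v_r - v_{r^+}}{\|r - r^+\|} - 2 \, \|r^+ - r^-\| \, r}.
\]
Both are well-defined affine functions on~$V_P$.
The \defn{energy} of a wiggly arc~$\alpha$ is the number
\[
E(\alpha) \eqdef \sum_{0 \le k \le \ell \le m} 2^{k-\ell} \, s_\alpha(r_k) \, s_\alpha(r_\ell),
\]
where~$r_0 < \dots < r_m$ are the points of~$P$ on~$L_\alpha$.
\end{definition}

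\begin{definition}
\label{def:wigglyhedron}
Let~$\eps > 0$.
For a wiggly arc~$\alpha = (p,q,A,B)$, we set
\[
F_\alpha \eqdef \sigma_{pq} + \eps \sum_{r \in {]p,q[}} s_\alpha(r) \, \theta_{L_\alpha,r} - \eps^2 E(\alpha),
\]
and we write~$F_\alpha(\b{v}) = \dotprod{\b{g}(\alpha)}{\b{v}} - f(\alpha)$ with~$\b{g}(\alpha) \in V_P^*$ and~$f(\alpha) \in \R$.
We say that~$\alpha$ is \defn{tight} at~$\b{v}$ if~$F_\alpha(\b{v}) = 0$.
The \defn{wigglyhedron} of~$P$ is
\[
\W_P \eqdef \set{\b{v} \in V_P}{F_\alpha(\b{v}) \ge 0 \text{ for all } \alpha \in \arcs, \text{ and } F_\alpha(\b{v}) = 0 \text{ for all } \alpha \in \ext}.
\]
\end{definition}

\begin{remark}
\label{rem:intrinsic}
The vector~$s_\alpha(r) \, \nu_{L_\alpha}$ is the unit normal pointing to the side where~$\alpha$ passes~$r$.
Moreover, $E(\alpha)$ is unchanged if we reverse the order of the points or negate all signs.
Hence~$F_\alpha$ depends on~$\eps$ and on the origin, but not on the choice of orthonormal axes.
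\end{remark}

\begin{theorem}
\label{thm:main}
For all sufficiently small~$\eps > 0$, the wigglyhedron~$\W_P$ is a simple polytope of dimension~$2n-3-h$, and the boundary complex of its polar is the wiggly complex~$\WC_P$.
More precisely,
\begin{itemize}
\item sending a non-empty face of~$\W_P$ to the set of internal arcs tight on it is an inclusion reversing bijection onto the faces of~$\WC_P$,
\item for each wiggly pseudotriangulation~$T$, the family~$(\b{g}(\alpha))_{\alpha \in T}$ is a basis of~$V_P^*$, and the corresponding vertex of~$\W_P$ is~$\sum_{\alpha \in T} f(\alpha) \, \b{c}(\alpha,T)$, where~$(\b{c}(\alpha,T))_{\alpha \in T}$ is the dual basis.
\end{itemize}
\end{theorem}

\begin{example}
Let~$P = \{0, \pm e_1, \pm e_2\}$ be a square with its center (Remark~\ref{rem:intrinsic} allows us to use these axes).
Up to trivial motions, the solutions of the four external equations are given by~$v_{\pm e_1} = \pm a \, e_1$, $v_{\pm e_2} = \pm(1-a) \, e_2$ and~$v_0 = (x,y)$.
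The four half-diagonals give the tetrahedron~$|x| \le a$, $|y| \le 1-a$.
The four wiggly diagonals give
\[
2a \pm 2\eps y \ge \eps^2
\qquad\text{and}\qquad
2(1-a) \pm 2\eps x \ge \eps^2.
\]
Each of the edges~$a = 0$ and~$a = 1$ of the tetrahedron is thus cut off by two facets, and~$\W_P$ has $8$ facets and $12$ vertices.
\end{example}

The remainder of this section proves Theorem~\ref{thm:main}.

\subsection{Linear dependences}
\label{subsec:dependences}

If~$p < q$ lie on a line with rightward unit direction~$u$ and at distance~$|\rho|$ from the origin, then~$\sigma_{pq}(\b{v}) = \dotprod{u}{v_q-v_p} - \rho^2 \|q-p\|$.
Therefore
\begin{equation}
\label{eq:additivity}
\sigma_{pq} = \sigma_{pr} + \sigma_{rq} \qquad\text{for all } r \in {]p,q[}.
\end{equation}
We start with crossings~(X) and tripods.
This first dependence is the one used in~\cite{RSS}, and we include a short proof.

\begin{lemma}
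\label{lem:fourPoints}
Let~$p_1, p_2, p_3, p_4 \in P$, no three aligned.
Let~$I$ be the set of those of their six edges which are not on the boundary of their convex hull, and~$J$ be the set of the others.
There are positive constants~$c$ and~$c_e$ such that
\[
\sum_{e \in I} c_e \, \sigma_e = c + \sum_{e \in J} c_e \, \sigma_e.
\]
\end{lemma}

\begin{proof}
Consider non-zero scalars with~$\sum_i \mu_i = 0$ and~$\sum_i \mu_i p_i = 0$.
Expanding shows that ${\sum_{i<j} \mu_i \mu_j \dotprod{p_j-p_i}{v_{p_j}-v_{p_i}} = 0}$, and that the matrix~$S \eqdef \sum_i \mu_i (p_i-z)(p_i-z)^\top$ does not depend on~$z \in \R^2$.
Taking~$z = 0$, the Cauchy--Binet formula gives
\[
\sum_{i<j} \mu_i \mu_j \, \|p_j-p_i\| \, \sigma_{p_ip_j} = - \sum_{i<j} \mu_i \mu_j \det(p_i,p_j)^2 = -\det S.
\]
If the points form a convex quadrilateral, then~$\mu_i \mu_j > 0$ exactly on~$I$.
Taking for~$z$ the intersection of the diagonals gives~$S = uu^\top - u'u'^\top$ with~$u,u'$ independent, so~$\det S < 0$.
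If~$p_4$ is inside the triangle~$p_1p_2p_3$, then~$\mu_i \mu_j < 0$ exactly on~$I$.
Taking~$z = p_4$ shows that~$S$ is definite, so~$\det S > 0$.
The statement follows in both cases.
\end{proof}

The next dependence corresponds to crossings~(T), and explains the definition of the bend.

\begin{lemma}
\label{lem:junction}
Let~$r^- < r < r^+$ be consecutive points of~$P$ on a line~$L$, and let~$z \in P \smallsetminus L$.
Set~$s \eqdef 1$ if~$z$ is above~$L$ and~$s \eqdef -1$ otherwise.
There are constants~$c, c_1, c_2, c_3 > 0$ and~$c_4, c_5 \in \R$ such~that
\[
s \, \theta_{L,r} = c + c_1 \, \sigma_{r^-z} + c_2 \, \sigma_{r^+z} - c_3 \, \sigma_{rz} + c_4 \, \sigma_{r^-r} + c_5 \, \sigma_{rr^+}.
\]
\end{lemma}

\begin{proof}
We use coordinates in the basis~$(u, \nu_L)$, where~$u$ is the rightward unit direction of~$L$.
For~$p \in \{r^-,r,r^+\}$, write~$p = (\xi_p, \rho)$ and~$v_p = (a_p + \rho^2 \xi_p, \, t_p)$.
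Write also~$z = (\xi_z, \rho + H)$, so that~$H$ has sign~$s$.
Set~$\ell^\pm \eqdef \|r - r^\pm\|$ and~$\ell \eqdef \ell^- + \ell^+$.
For a function~$\varphi$ on~$\{r^-,r,r^+\}$, define
\[
\nabla \varphi \eqdef \frac{\varphi_r - \varphi_{r^-}}{\ell^-} + \frac{\varphi_r - \varphi_{r^+}}{\ell^+}.
\]
The operator~$\nabla$ vanishes on affine functions of~$\xi$, and~$\nabla \xi^2 = -\ell$.
Moreover,
\[
\sigma_{r^-r} = a_r - a_{r^-}, \qquad \sigma_{rr^+} = a_{r^+} - a_r, \qquad \theta_{L,r} = \nabla t - 2\rho\ell.
\]
Consider now the function
\[
\varphi_p \eqdef \|z-p\| \, \sigma_{pz} = \dotprod{z-p}{v_z} + (\xi_p - \xi_z)(a_p + \rho^2 \xi_p) - H t_p - \big( (\rho+H) \xi_p - \rho \, \xi_z \big)^2.
\]
Up to an affine function of~$\xi_p$, it equals~$(\xi_p - \xi_z)(a_p - a_r) - H t_p - (2\rho H + H^2) \, \xi_p^2$.
Hence
\[
\nabla \varphi = \frac{\xi_{r^-} - \xi_z}{\ell^-} \, \sigma_{r^-r} + \frac{\xi_z - \xi_{r^+}}{\ell^+} \, \sigma_{rr^+} - H \, \theta_{L,r} + H^2 \ell.
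\]
By definition, $-\nabla\varphi$ is a combination of~$\sigma_{r^-z}$ and~$\sigma_{r^+z}$ with positive coefficients and of~$\sigma_{rz}$ with a negative coefficient.
Solving for~$H \, \theta_{L,r}$ and dividing by~$|H|$ gives the result, with~$c = |H| \, \ell$.
\end{proof}

Finally, we treat the two obstructions within a line.
The arcs~$\beta$ and~$\beta'$ below are those used in~\cite{BP} for exchangeable arcs, but we allow any number of crossings.

\begin{lemma}
\label{lem:line}
Let~$\alpha$ and~$\alpha'$ be two wiggly arcs on the same line.
If they cross (resp.~are opposite), then there are wiggly arcs~$\beta, \beta'$ and a constant~$c > 0$ such that
\[
F_\alpha + F_{\alpha'} = F_\beta + F_{\beta'} + c \, \eps^2
\qquad
\big( \text{resp. } F_\alpha + F_{\alpha'} = (F_\beta + F_{\beta'})/2 + c \, \eps^2 \big).
\]
\end{lemma}

\begin{proof}
Label the points of the line by~$0, \dots, m$, and let~$i < j$ and~$i' < j'$ be the endpoints of~$\alpha$ and~$\alpha'$.
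Define
\[
\lsum_k(\alpha) \eqdef \sum_{t \le k} 2^t s_\alpha(t)
\qquad\text{and}\qquad
\rsum_k(\alpha) \eqdef \sum_{t \ge k} 2^{-t} s_\alpha(t).
\]
Observe that~$\lsum_k(\alpha)$ has sign~$s_\alpha(k) \in \{-1,0,1\}$ for~$i \le k < j$, and that~$\rsum_k(\alpha)$ has sign~$s_\alpha(k)$ for~$i < k \le j$.
The same holds for~$\alpha'$.

Assume first that the arcs cross.
Up to exchanging them, there are~$k < \ell$ in~$[i,j] \cap [i',j']$ such that~$s_\alpha - s_{\alpha'}$ is positive at~$k$, negative at~$\ell$, and zero in between.
Let~$\beta$ be the arc from~$i$ to~$j'$ with the signs of~$\alpha$ up to~$k$ and those of~$\alpha'$ from~$k+1$ on.
Let~$\beta'$ be the arc from~$i'$ to~$j$ with the signs of~$\alpha'$ up to~$k$ and those of~$\alpha$ from~$k+1$ on.
In~$F_\alpha + F_{\alpha'} - F_\beta - F_{\beta'}$, the stretches cancel by~\eqref{eq:additivity}, and the bends cancel since~$s_\alpha + s_{\alpha'} = s_\beta + s_{\beta'}$.
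In the energies, only the products of a sign at a position at most~$k$ with a sign at a position larger than~$k$ survive.
We are left with~$c \, \eps^2$, where
\[
c = E(\beta) + E(\beta') - E(\alpha) - E(\alpha') = \big( \lsum_k(\alpha) - \lsum_k(\alpha') \big) \big( \rsum_\ell(\alpha') - \rsum_\ell(\alpha) \big).
\]
Both factors are positive by the observation above.

Assume now that the arcs are opposite, say~$j = i'$.
Let~$\beta$ and~$\beta'$ be the two arcs from~$i$ to~$j'$ which follow~$\alpha$ and then~$\alpha'$, passing above and below~$j$ respectively.
The stretches and bends cancel again in~$F_\alpha + F_{\alpha'} - (F_\beta + F_{\beta'})/2$, and
\[
c = \big( E(\beta) + E(\beta') \big)/2 - E(\alpha) - E(\alpha') = 1 + \lsum_{j-1}(\alpha) \rsum_{j+1}(\alpha').
\]
This is positive since~$|\lsum_{j-1}(\alpha)| < 2^j$ and~$|\rsum_{j+1}(\alpha')| < 2^{-j}$.
\end{proof}

\subsection{Limit inequalities}
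\label{subsec:limit}

To treat the bends as a small perturbation of the stretches, we need to know that~$\W_P$ is non-empty and stays in a bounded region as~$\eps \to 0$.
We prepare this with two lemmas.
The first uses the one-point extension argument familiar from Kirszbraun's theorem.

\begin{lemma}
\label{lem:initial}
There is a motion~$\b{v}^\circ$ with~$\sigma_{pq}(\b{v}^\circ) \ge 0$ for all~$p \ne q$ in~$P$, and with equality when~$p$ and~$q$ are the endpoints of an external arc.
\end{lemma}

\begin{proof}
Such a motion exists on the set of vertices of~$\conv(P)$.
This is clear if~$h = 2$, and follows from Theorem~\ref{thm:RSS} if~$h \ge 3$.
We extend it to the other points~$r$, one at a time.
Each point~$p$ already treated constrains~$v_r$ to the half-plane~$\sigma_{pr} \ge 0$, with normal vector~$r-p$.
By Farkas' lemma, a minimal family of half-planes with empty intersection consists either of two half-planes with opposite normal directions, or of three half-planes whose normal vectors positively span~$\R^2$.

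In the first case, $r \in {]p,q[}$ for the two corresponding points.
Choosing~$v_r$ with~$\sigma_{pr} = 0$ then gives~$\sigma_{rq} = \sigma_{pq} \ge 0$ by~\eqref{eq:additivity}.
In the second case, $r$ is interior to the triangle of the three corresponding points.
Choosing~$v_r$ so that two of the three stretches vanish makes the third positive by Lemma~\ref{lem:fourPoints}.
Hence no such family exists, and the motion extends to~$r$.
\end{proof}

\begin{lemma}
\label{lem:rigidity}
Let~$\b{w}$ be a motion such that~$\dotprod{q-p}{w_q-w_p} \ge 0$ for all~$p,q \in P$.
Assume that for each external arc~$\alpha = (p,q,A,B)$, this inequality is an equality, and the linear part of~$s_\alpha(r) \, \theta_{L_\alpha,r}$ is non-positive at~$\b{w}$ for all~$r \in {]p,q[}$.
Then~$\b{w}$ is trivial.
\end{lemma}

\begin{proof}
The restriction of~$\b{w}$ to the vertices of~$\conv(P)$ is trivial.
This is clear if~$h = 2$, and if~$h \ge 3$ this restriction lies in the recession cone of the bounded face of Theorem~\ref{thm:RSS}.
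We may thus assume that~$w_p = 0$ for every vertex~$p$ of~$\conv(P)$.
Then~$\dotprod{r-p}{w_r} \ge 0$ for all such~$p$ and all~$r \in P$, which forces~$w_r = 0$ when~$r$ is in the interior of~$\conv(P)$.

Any remaining point~$r$ belongs to~${]p,q[}$ for some external arc~$\alpha = (p,q,A,B)$.
The inequalities given by~$p$ and~$q$ show that~$w_r = t_r \, \nu$ for some~$t_r \in \R$, where~$\nu$ is the unit normal to~$L_\alpha$ pointing to the side where~$\alpha$ passes.
The hypothesis on the bends says that~$r \mapsto t_r$ is convex along~$[p,q]$.
As it vanishes at~$p$ and~$q$, we get~$t_r \le 0$.
If~$P$ is aligned, the other external arc gives~$t_r \ge 0$.
Otherwise, a vertex~$z \notin L_\alpha$ of~$\conv(P)$ satisfies~$\dotprod{r-z}{\nu} > 0$, which also gives~$t_r \ge 0$.
Hence~$w_r = 0$.
\end{proof}

\subsection{Faces}
\label{subsec:faces}

We now combine these lemmas.

\begin{proposition}
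\label{prop:tight}
For all sufficiently small~$\eps > 0$, the set~$\W_P$ is a non-empty polytope, and the wiggly arcs tight at any of its points form a compatible set.
\end{proposition}

\begin{proof}
We assume that~$\eps \le 1$ and fix a norm on~$V_P$.
All constants, including those implicit in the notation~$O(\cdot)$, depend only on~$P$.
Let~$\overline\W$ be the polyhedron defined by~$F_\alpha \ge 0$ for all~$\alpha \in \arcs$, and let~$\Sigma \eqdef \sum_{\alpha \in \ext} F_\alpha$.
Thus~$\W_P$ is the face of~$\overline\W$ where~$\Sigma$ vanishes.

Adding the dilation~$\b{d} \eqdef (p)_{p \in P}$ to a motion increases each~$\sigma_{pq}$ by~$\|q-p\|$ and preserves the bends.
By Lemma~\ref{lem:initial}, there are thus constants~$K_0, K > 0$ such that the motion~$\b{v}^\circ + K_0 \, \eps \, \b{d}$ belongs to
\[
U_\eps \eqdef \set{\b{v} \in \overline\W}{\Sigma(\b{v}) \le K\eps}
\]
for all~$\eps$.
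This set is therefore non-empty, and it contains~$\W_P$.

We will use two inequalities valid on~$\overline\W$.
First, the arcs~$(p,q,{]p,q[},\varnothing)$ and~$(p,q,\varnothing,{]p,q[})$ have opposite sign functions and non-negative energy.
Adding their inequalities gives
\begin{equation}
\label{eq:stretchBound}
\sigma_{pq} \ge 0 \qquad\text{for all } p \ne q \text{ in } P.
\end{equation}
Second, let~$\alpha = (p,q,A,B)$ and~$r \in {]p,q[}$, and let~$\alpha^r$ be obtained from~$\alpha$ by changing the sign at~$r$.
Then~$F_\alpha - F_{\alpha^r} = 2\eps \, s_\alpha(r) \, \theta_{L_\alpha,r} - \eps^2 \big( E(\alpha) - E(\alpha^r) \big)$ and~$F_{\alpha^r} \ge 0$, so that
\begin{equation}
\label{eq:bendBound}
s_\alpha(r) \, \theta_{L_\alpha,r} \le F_\alpha / (2\eps) + O(\eps).
\end{equation}

\para{The sets~$U_\eps$ are uniformly bounded for small~$\eps$}
Otherwise, there are~$\eps_k \to 0$ and~$\b{v}^k \in U_{\eps_k}$ with~$\|\b{v}^k\| \to \infty$, and we may assume that~$\b{v}^k / \|\b{v}^k\|$ converges to some~$\b{w} \ne 0$ in~$V_P$.
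For an external arc~$\alpha = (p,q,A,B)$, we have~$0 \le F_\alpha(\b{v}^k) \le K\eps_k$.
By the definition of~$F_\alpha$ and by~\eqref{eq:bendBound}, this implies
\[
\sigma_{pq}(\b{v}^k) = O\big( \eps_k (1 + \|\b{v}^k\|) \big)
\qquad\text{and}\qquad
s_\alpha(r) \, \theta_{L_\alpha,r}(\b{v}^k) \le O(1) \quad\text{for all } r \in {]p,q[}.
\]
Dividing these relations and~\eqref{eq:stretchBound} by~$\|\b{v}^k\|$ and passing to the limit, we see that~$\b{w}$ satisfies the hypotheses of Lemma~\ref{lem:rigidity}.
This contradicts~$\b{w} \ne 0$.

\para{Tight arcs are compatible}
Let~$\eps$ be small, let~$\b{v} \in U_\eps$, and let~$D$ be the set of arcs tight at~$\b{v}$.
By the previous step, all bends are~$O(1)$ at~$\b{v}$.
Hence~$\sigma_{pq}(\b{v}) = O(\eps)$ for each~$\alpha = (p,q,A,B)$ in~$D$.
Together with~\eqref{eq:additivity}, \eqref{eq:stretchBound} and~\eqref{eq:bendBound}, this gives
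\begin{equation}
\label{eq:tight}
\sigma_{ab}(\b{v}) = O(\eps) \text{ for all } a \ne b \text{ in } [p,q],
\qquad
s_\alpha(r) \, \theta_{L_\alpha,r}(\b{v}) \le O(\eps) \text{ for all } r \in {]p,q[}.
\end{equation}
We now go through the obstructions of Figure~\ref{fig:obstructions}.
\begin{itemize}
\item If~$D$ contains a crossing~(X) or a tripod, apply Lemma~\ref{lem:fourPoints} to its four endpoints.
The left hand side is~$O(\eps)$ by~\eqref{eq:tight}, while the right hand side is at least~$c$ by~\eqref{eq:stretchBound}.
\item If~$\alpha, \alpha' \in D$ form a crossing~(T), let~$r \in L_\alpha$ and~$z \notin L_\alpha$ be the endpoints of~$\alpha'$.
Apply Lemma~\ref{lem:junction} with~$L = L_\alpha$, so that~$s = s_\alpha(r)$.
The stretches~$\sigma_{rz}$, $\sigma_{r^-r}$ and~$\sigma_{rr^+}$ are~$O(\eps)$ by~\eqref{eq:tight}, and the other two are non-negative by~\eqref{eq:stretchBound}.
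Hence~$c - O(\eps) \le s_\alpha(r) \, \theta_{L_\alpha,r}(\b{v}) \le O(\eps)$.
\item If~$\alpha, \alpha' \in D$ form a crossing~(C) or are opposite, Lemma~\ref{lem:line} gives~$0 = F_\alpha(\b{v}) + F_{\alpha'}(\b{v}) \ge c \, \eps^2$.
\end{itemize}
Only finitely many constants~$c > 0$ are involved, so all these cases are impossible when~$\eps$ is small enough.
Thus~$D$ is compatible.

\para{The set~$\W_P$ is non-empty}
Since~$U_\eps$ is non-empty and compact, $\Sigma$ attains its minimum over~$\overline\W$ on a non-empty face contained in~$U_\eps$.
This face is bounded, so it contains a vertex~$\b{v}$ of~$\overline\W$.
The set~$D$ of arcs tight at~$\b{v}$ has at least~$\dim V_P = 2n-3$ elements, and it is compatible.
By Lemma~\ref{lem:external} and Proposition~\ref{prop:embedding}, we have~$|D \cup \ext| \le 2n-3$.
Hence~$\ext \subseteq D$, that is, $\b{v} \in \W_P$.
\end{proof}

It only remains to see that no compatible set is missed.

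\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$T$ be the set of arcs tight at a vertex of~$\W_P$.
The forms~$\b{g}(\alpha)$ for~$\alpha \in T$ span~$V_P^*$, and~$|T| \le 2n-3$ by Propositions~\ref{prop:embedding} and~\ref{prop:tight}.
They thus form a basis, and the functions~$(F_\alpha)_{\alpha \in T}$ are affine coordinates on~$V_P$.
Near the vertex, $\W_P$ is obtained by requiring~$h$ of these coordinates to vanish and the others to be non-negative.
Hence~$\W_P$ is a simple polytope of dimension~$2n-3-h$.
Moreover, the sets of internal arcs tight on its non-empty faces form a simplicial complex~$\Delta$, isomorphic to the boundary complex of the polar of~$\W_P$.
By Proposition~\ref{prop:tight}, $\Delta$ is a subcomplex of~$\WC_P$.

The inner normal cone of the face corresponding to~$D \in \Delta$ is~$\sum_{\alpha \in \ext} \R \, \b{g}(\alpha) + \sum_{\alpha \in D} \R_{\ge0} \, \b{g}(\alpha)$, and the forms involved are linearly independent.
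Since~$\W_P$ is bounded, these cones form a complete fan in~$V_P^*$.
The map~$\lambda \mapsto \sum_\alpha \lambda_\alpha \, \b{g}(\alpha)$ is therefore a homeomorphism from~$C(\Delta)$ to~$V_P^* \simeq \R^{2n-3}$.

Consider now the map~$\Gamma$ of Proposition~\ref{prop:embedding}.
It is continuous and injective on~$C(\Delta)$, so~$\Gamma(C(\Delta))$ is open in~$\R^{2n-3}$ by invariance of domain.
This image contains the origin and is stable under positive scalings, so it is all of~$\R^{2n-3}$.
But~$\Gamma$ is injective on the set~$C(\WC_P)$, which contains~$C(\Delta)$.
We conclude that~$C(\Delta) = C(\WC_P)$, hence that~$\Delta = \WC_P$.

By Lemma~\ref{lem:external}, the sets~$T$ of arcs tight at the vertices are thus exactly the wiggly pseudotriangulations.
The vertex corresponding to~$T$ is the solution of the equations~$\dotprod{\b{g}(\alpha)}{\b{v}} = f(\alpha)$ for~$\alpha \in T$, which gives the announced formula.
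\end{proof}

The theorems of Bruggesser--Mani and of Balinski (see~\cite[Lect.~8 and~3]{Ziegler}) now apply.

\begin{corollary}
For any~$P$, the wiggly complex~$\WC_P$ is shellable, and the flip graph on the wiggly pseudotriangulations of~$P$ is $(2n-3-h)$-connected.
\end{corollary}


\section{Further topics}
\label{sec:furtherTopics}

In this section, we first check that our construction contains the original wigglyhedron (Section~\ref{subsec:aligned}).
We then apply it to symmetric point sets (Section~\ref{subsec:symmetries}) and to spherical objects (Section~\ref{subsec:spherical}), and we end with two questions (Section~\ref{subsec:questions}).

\subsection{Aligned points}
\label{subsec:aligned}

Assume that~$P$ lies on a line~$L$, and label its points by~$0, \dots, m$, where~${m = n-1}$.
For two wiggly arcs, let~$\delta(\alpha,\alpha')$ be~$1$ if they are opposite, and their number of crossings otherwise.
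The latter is the number of sign changes of~$s_\alpha - s_{\alpha'}$ on the common part of their closed segments, zeros being ignored.
Set~$\kappa(\alpha) \eqdef \sum_{\alpha'} \delta(\alpha,\alpha')$.
The wigglyhedron~$\W_{m-1}$ of~\cite[Sect.~3.4]{BP} is the set of~$\b{x} \in \R^{2m-2}$ with coordinate sum zero such that
\begin{equation}
\label{eq:original}
\zeta_i - \zeta_j + \sum_{i < k < j} s_\alpha(k) \, \eta_k \le \kappa(\alpha)
\qquad\text{for all internal arcs } \alpha = (i,j,A,B),
\end{equation}
where~$\zeta_k \eqdef x_{2k-1} - x_{2k}$ and~$\eta_k \eqdef x_{2k-1} + x_{2k}$ for~$0 < k < m$, and~$\zeta_0 \eqdef \zeta_m \eqdef 0$.

\begin{lemma}
\label{lem:kappa}
For any wiggly arc~$\alpha = (i,j,A,B)$, we have
\[
\kappa(\alpha) = \psi(j) - \psi(i) - 2^{m-1} E(\alpha),
\qquad\text{where}\quad
\psi(k) \eqdef k \, 2^m + 2^{m-k} - 2^k.
\]
\end{lemma}

\begin{proof}
There are~$2^k-1$ arcs ending at~$k$ and~$2^{m-k}-1$ arcs starting at~$k$.
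Hence~$\alpha$ has~${2^i + 2^{m-j} - 2}$ opposite arcs.
For~$i \le k < \ell \le j$, we count the arcs~$\alpha'$ whose closed segment contains~$k$ and~$\ell$, and such that~$s_\alpha - s_{\alpha'}$ has opposite non-zero signs at~$k$ and~$\ell$ and vanishes in between.
Choosing the two ends of~$\alpha'$ separately, we find
\begin{itemize}
\item $2(2^i-1)(2^{m-j}-1)$ arcs if~$k = i$ and~$\ell = j$,
\item $(2^i-1) \, 2^{m-\ell}$ arcs if~$k = i$ and~$\ell < j$, and~$2^k (2^{m-j}-1)$ arcs if~$k > i$ and~$\ell = j$,
\item $2^{m+k-\ell} \big( 1 - s_\alpha(k) s_\alpha(\ell) \big)/2$ arcs if~$k > i$ and~$\ell < j$.
\end{itemize}
Let~$t \eqdef j-i-1$.
The opposite arcs and the first two items contribute a total of
\[
2^{m+1} - 2^{m-t} + (2^{m-j} - 2^j) - (2^{m-i} - 2^i).
\]
Since~$\sum_{i<k<\ell<j} 2^{k-\ell} = t-2+2^{1-t}$ and~$\sum_{i<k<\ell<j} 2^{k-\ell} s_\alpha(k) s_\alpha(\ell) = E(\alpha) - t$, the last item contributes~$2^m(t-1) + 2^{m-t} - 2^{m-1} E(\alpha)$.
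Adding these two quantities gives the formula.
\end{proof}

\begin{proposition}
If~$P$ is aligned, then~$\W_P$ is affinely isomorphic to~$\W_{n-2}$ for every~$\eps > 0$.
\end{proposition}

\begin{proof}
The functions~$\sigma_{0k}$ for~$0 < k \le m$ and~$\theta_{L,k}$ for~$0 < k < m$ are affine coordinates on~$V_P$, as there are~$2n-3$ of them and their linear parts vanish simultaneously only on trivial motions.
Set~$\zeta_0 \eqdef 0$ and
\[
\zeta_k \eqdef 2^{m-1} \eps^{-2} \sigma_{0k} - \psi(k) + \psi(0),
\qquad
\eta_k \eqdef -2^{m-1} \eps^{-1} \theta_{L,k}.
\]
By~\eqref{eq:additivity} and Lemma~\ref{lem:kappa}, we have~$2^{m-1} \eps^{-2} F_\alpha = \kappa(\alpha) - \big( \zeta_i - \zeta_j + \sum_{i<k<j} s_\alpha(k) \, \eta_k \big)$.
Since~$\kappa$ vanishes on the two external arcs, their equations amount to~$\zeta_m = 0$ and~$\sum_k \eta_k = 0$.
The remaining inequalities are those of~\eqref{eq:original}.
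\end{proof}

\subsection{Symmetries}
\label{subsec:symmetries}

We return to an arbitrary set~$P$ and place the origin at its barycenter.
Any group~$G$ of isometries preserving~$P$ then acts linearly on~$V_P$, by~$(\gamma \b{v})_{\gamma p} \eqdef \gamma v_p$.

\begin{proposition}
The wigglyhedron~$\W_P$ is invariant under~$G$.
For small~$\eps$, its $G$-fixed points form a simple polytope, whose non-empty faces are in inclusion reversing bijection with the $G$-invariant faces of~$\WC_P$.
\end{proposition}

\begin{proof}
Remark~\ref{rem:intrinsic} gives~$F_{\gamma\alpha}(\gamma\b{v}) = F_\alpha(\b{v})$, whence the invariance.
The non-empty faces of the section of~$\W_P$ by the fixed subspace correspond to the faces of~$\W_P$ with a fixed point in their relative interior.
Such a face is invariant, and conversely the barycenter of the vertices of an invariant face is fixed.
The bijection thus follows from Theorem~\ref{thm:main}.
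The section is simple because the invariant faces of~$\WC_P$, seen as sets of $G$-orbits of arcs, form a simplicial complex.
\end{proof}

\subsection{Spheres of spherical objects}
\label{subsec:spherical}

Let~$K^*(P)$ be the complex of compatible sets of wiggly arcs which miss at least one external arc.
It is studied in~\cite{BDL}, where wiggly arcs are called pseudo-straight segments.
There, a configuration of~$n$ points encodes a stability condition on the $2$-Calabi--Yau category of type~$A_{n-1}$, and~$K^*(P)$ is identified with the complex of semistable spherical objects which appear together in the Harder--Narasimhan filtration of a spherical object.
One of the main results of~\cite{BDL} is that~$K^*(P)$ is a piecewise linear sphere of dimension~$2n-5$.
Theorem~\ref{thm:main} strengthens this statement.

\begin{corollary}
For any~$P$, the complex~$K^*(P)$ is the boundary complex of a simplicial polytope of dimension~$2n-4$.
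\end{corollary}

\begin{proof}
By Lemma~\ref{lem:external}, $K^*(P)$ is the join of~$\WC_P$ with the boundary of the simplex on~$\ext$.
It is thus the boundary complex of the polar of the product of~$\W_P$ with an $(h-1)$-dimensional simplex.
\end{proof}

\subsection{Questions}
\label{subsec:questions}

Two questions of~\cite[Sect.~4.2]{BP} are not settled here, and can now be asked about~$\W_P$.
First, the complex~$\WC_P$ only depends on the order type of~$P$, whereas our inequalities and the admissible range of~$\eps$ depend on its coordinates.

\begin{question}
Is there a realization of~$\WC_P$ which can be read off from the order type of~$P$ alone?
\end{question}

Second, V.~Pilaud and A.~Williams~\cite{PW} found a Hamiltonian path in the graph of~$\W_P$ when~$P$ is aligned.

\begin{question}
Does the graph of~$\W_P$ have a Hamiltonian path for every~$P$?
\end{question}


\end{document}
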